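\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\newcommand{\diam}{\operatorname{diam}}

\title[Sharp effective uniqueness]{Relatively Anosov and transverse groups:\\ sharp effective uniqueness of the measure of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

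\begin{document}

\begin{abstract}
Kim and Oh showed that the Bowen--Margulis--Sullivan measure on a flow space of a relatively Anosov group is finite, and that its normalization is the only invariant probability measure of entropy $1$. We prove that a measure of entropy $1-\e$ lies within $O(\sqrt\e)$ of it, and we find the best asymptotic constant. Among transverse groups, this estimate holds exactly when the critical exponent at infinity is less than $1$.

We also obtain sharp estimates for every transverse group, with no finiteness or gap assumption. Let $\Theta$ be the Poincar\'e series. The largest mass that a measure of entropy at least $1-\e$ can give to a compact set has order $\e\Theta(1+\e)$. In the divergent case such a measure is locally a multiple of the Bowen--Margulis--Sullivan measure, up to an error whose worst-case order is $\e\sqrt{\Theta(1+\e)}$.
\end{abstract}

\maketitle
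\tableofcontents

\section{Introduction}

By theorems of Sullivan \cite{Su} and Otal--Peign\'e \cite{OP}, the geodesic flow of a geometrically finite Kleinian group has exactly one measure of maximal entropy, the normalized Bowen--Margulis--Sullivan (BMS) measure. Kim and Oh \cite{KO} extended this to relatively Anosov groups in higher rank. These theorems say nothing about a measure whose entropy is only close to the maximum. How far from the BMS measure can it be, and how much of its mass can stay in a compact set? We answer both questions, up to multiplicative constants, for all transverse groups.

Let $G$ be a connected semisimple real algebraic group, with Cartan projection $\mu:G\to\mathfrak a^+$ and opposition involution $\mathrm i$. Let $\theta$ be a non-empty set of simple roots. Replacing $\theta$ by $\theta\cup\mathrm i(\theta)$ does not change the flows considered below, so we take $\theta=\mathrm i(\theta)$. Throughout, $\Ga<G$ is a non-elementary \emph{$\theta$-transverse} subgroup. That is, $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ for each $\alpha\in\theta$, and the limit set $\La\subset G/P_\theta$ has at least three points, any two of which are in general position. Such a group is \emph{relatively Anosov} if it is hyperbolic relative to a finite collection $\mathcal P$ of subgroups and $\La$ is equivariantly homeomorphic to its Bowditch boundary.

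Fix $\psi\in\mathfrak a_\theta^*$ and put $|\ga|=\psi(\mu(\ga))$. For $\cE\subset\Ga$, let $\delta(\cE)$ be the infimum of all $s>0$ with $\sum_{\ga\in\cE}e^{-s|\ga|}<\infty$. As in \cite{KO}, we assume that $|\ga|\to+\infty$ as $\ga\to\infty$ and that $\delta(\Ga)=1$; the latter says that $\psi$ is tangent to the growth indicator. The Poincar\'e series is
\[
\Theta(s)=\sum_{\ga\in\Ga}e^{-s|\ga|}.
\]

\subsection*{Flow spaces}
Let $\beta(\ga,\xi)$ be $\psi$ applied to the Iwasawa cocycle, that is, $\psi(\beta^\theta_\xi(\ga^{-1},e))$ in the notation of \cite{KO}. Let $\La^{(2)}$ be the set of pairs of distinct points of $\La$. The action
\[
\ga(\xi,\eta,s)=(\ga\xi,\ga\eta,s+\beta(\ga,\xi))
\]
on $\La^{(2)}\times\R$ is properly discontinuous \cite[Theorem 9.2]{KOW}. Translation in $s$ induces a flow $\phi_t$ on the quotient $\Om$. When $\Theta(1)=\infty$, there is a unique BMS measure $m_\psi$ on $\Om$. If it is finite, we put $\bar m_\psi=m_\psi/|m_\psi|$. For an invariant probability measure $m$, we write $h(m)$ for the entropy of $\phi_1$.

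For $z=(\xi,\eta)\in\La^{(2)}$, let $[z]\in\Om$ be the image of $(z,0)$. Put $t_\ga(z)=\beta(\ga,\ga^{-1}\xi)$, so that $\phi_{t_\ga(z)}[z]=[\ga^{-1}z]$. For a bounded Borel function $f$ on $\Om$, set
\[
I_f(\ga,z)=\int_0^{t_\ga(z)}f(\phi_s[z])\,ds .
\]
Fix a product $Q_0$ of two disjoint compact subsets of $\La$ with non-empty interior. We call $f$ a \emph{Bowen function} if
\[
\|f\|_B:=\|f\|_\infty+\sup|I_f(\ga,z)-I_f(\ga,z')|<\infty,
\]
where the supremum is over $\ga\in\Ga$ and $z,z'\in Q_0\cap\ga Q_0$ with $t_\ga(z),t_\ga(z')\ge0$. Constants and compactly supported H\"older functions are Bowen functions (Lemmas \ref{lem.return} and \ref{lem.holder}).

\subsection*{Relatively Anosov groups}
In this case $m_\psi$ is finite, $h(m)\le1$ for every $m$, and equality holds only for $\bar m_\psi$ \cite[Theorems 1.1 and 1.2]{KO}. Our first theorem is the optimal quantitative form of this statement.

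\begin{theorem}[Effective uniqueness]\label{thm.A}
Let $\Ga$ be relatively Anosov. There is $C>0$ such that, for every invariant probability measure $m$ and every Bowen function $f$,
\begin{equation}\label{eq.ekp}
|m(f)-\bar m_\psi(f)|\le C\|f\|_B\sqrt{1-h(m)} .
\end{equation}
Moreover, under $\bar m_\psi$, the variables $t^{-1/2}\int_0^t(f\circ\phi_s-\bar m_\psi(f))\,ds$ converge in law to a centered Gaussian of some variance $\sigma(f)^2\ge0$, and
\begin{equation}\label{eq.sharp}
\limsup_{h(m)\to1^-}\frac{|m(f)-\bar m_\psi(f)|}{\sqrt{1-h(m)}}=\sqrt2\,\sigma(f).
\end{equation}
We have $\sigma(f)>0$ for some compactly supported Lipschitz function $f$.
\end{theorem}

\subsection*{Transverse groups}
A general transverse group need not have a measure of maximal entropy. Nevertheless, the Poincar\'e series alone determines how measures of nearly maximal entropy behave on compact sets. Let $\cM_\e$ be the set of invariant probability measures with $h(m)\ge1-\e$. We write $x\ll y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if $x\ll y\ll x$.

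\begin{theorem}[Nearly maximal entropy]\label{thm.B}
Let $\Ga$ be transverse and let $Y\subset\Om$ be compact with non-empty interior. The following hold uniformly in $0<\e\le1$.
\begin{enumerate}
\item We have
\[
\sup_{m\in\cM_\e}m(Y)\asymp\e\,\Theta(1+\e).
\]
\item Suppose that $\Theta(1)=\infty$. For all Bowen functions $f$ that vanish outside $Y$ and satisfy $m_\psi(f)=0$,
\[
\sup_{m\in\cM_\e}|m(f)|\ll\|f\|_B\;\e\sqrt{\Theta(1+\e)}\ll\|f\|_B\sqrt\e .
\]
\item Suppose that $\Theta(1)=\infty$. For some compactly supported Lipschitz function $f$ with $m_\psi(f)=0$,
\[
\sup_{m\in\cM_\e}|m(f)|\asymp\e\sqrt{\Theta(1+\e)}.
\]
\end{enumerate}
\end{theorem}

To our knowledge, this is new already for Fuchsian groups. For example, consider a $\mathbb Z^d$-cover of a closed hyperbolic surface. The orbit count of \cite{PS} shows that, as $\e\to0$, the quantity in (1) has order $\sqrt\e$ for $d=1$, order $\e\log(1/\e)$ for $d=2$, and order $\e$ for $d\ge3$. For $d=1$, the quantity in (3) has order $\e^{3/4}$.

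Letting $\e\to0$ gives a qualitative statement of Otal--Peign\'e type.

\begin{corollary}\label{cor.OP}
For a transverse group, $\sup_mh(m)=1$. The supremum is attained if and only if $\Theta(1)=\infty$ and $m_\psi$ is finite, and then only by $\bar m_\psi$.
\end{corollary}

Finally, we determine which groups satisfy the global estimate \eqref{eq.ekp}. Call $g\in\Ga$ a \emph{visit} of $z$ to a set $Q\subset\La^{(2)}$, at \emph{time} $t_g(z)$, if $g^{-1}z\in Q$. Let $\Ga_Q$ be the set of $\ga$ for which some $z\in Q\cap\ga Q$ with $t_\ga(z)>0$ has no visit to $Q$ at a time in $(0,t_\ga(z))$. Define
\[
\delta_\infty=\inf_Q\delta(\Ga_Q),\qquad h_\infty=\sup_{m_n\to0}\ \limsup_{n\to\infty}h(m_n).
\]
Here $Q$ ranges over compact sets with non-empty interior, and $(m_n)$ over sequences of invariant probability measures tending vaguely to $0$. An empty supremum or maximum is $0$.

\begin{theorem}[Gap at infinity]\label{thm.C}
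For a transverse group, $h_\infty=\delta_\infty$, and the following are equivalent:
\begin{enumerate}
\item $\delta_\infty<1$;
\item every sequence of invariant probability measures with $h(m_n)\to1$ is tight;
\item $\Theta(1)=\infty$, the measure $m_\psi$ is finite, and all conclusions of Theorem \ref{thm.A} hold.
\end{enumerate}
If $\Ga$ is relatively Anosov, then $\delta_\infty=\max_{P\in\mathcal P}\delta(P)<1$.
\end{theorem}

\begin{remark}
Inequalities such as \eqref{eq.ekp} go back to Einsiedler and Polo \cite{Po} and to Kadyrov \cite{Ka}. The closest earlier result is that of R\"uhr--Sarig \cite{RS}. For countable Markov shifts they proved the analogues of \eqref{eq.ekp} and \eqref{eq.sharp} under strong positive recurrence, and showed that this hypothesis is necessary. Gibbs measures on countable shifts are treated in \cite{Ru,Ma}.

For geodesic flows in pinched negative curvature, entropy at infinity and the qualitative convergence of measures of large entropy are studied in \cite{EKP,RV,Ve,ST,GNST,Mor}. Our $\delta_\infty$ is modeled on \cite{ST}. In higher rank, finiteness and mixing for relatively Anosov groups were also proved in \cite{BCZZ2}. Wen \cite{We} proved divergence and finiteness under a gap condition analogous to $\delta_\infty<1$, and verified it for relatively Anosov groups. We add nothing to the mixing theorems of \cite{KO,BCZZ2}.
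\end{remark}

The proofs use neither the reparameterization nor the unstable partitions of \cite{KO}. We construct a small cross-section whose return map is a full shift, in the spirit of Young \cite{Yo}, by adapting the nice sets of Rivera-Letelier \cite{RL}. The key step is Proposition \ref{prop.hardy}: a measure can spend time in a compact set without crossing this section only at a proportional cost in entropy. This replaces the gap hypothesis. On the shift we use a coupling as in \cite{BFG} and the link between entropy and concentration of measure, as in \cite{Mar}.

\section{Preliminaries}

Let $d$ be the restriction to $\La$ of a Riemannian distance on $G/P_\theta$. Implied constants may depend on $\Ga$, $\psi$ and the sets fixed in the discussion. They never depend on measures, on varying group elements, or on numbers of returns.

\subsection*{Dynamics on the limit set}
The set $\La$ is perfect, and $\Ga$ acts on it minimally as a convergence group (see \cite{CZZ1}). More precisely, any sequence of distinct elements has a subsequence $\ga_n$ with an attracting point $\zeta^+$ and a repelling point $\zeta^-$. Uniformly on each compact subset of $\La-\{\zeta^-\}$,
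\begin{equation}\label{eq.NS}
\ga_n\to\zeta^+,\qquad \operatorname{Lip}(\ga_n)\to0,\qquad\beta(\ga_n,\cdot)=|\ga_n|+O(1).
\end{equation}
The same holds for $\ga_n^{-1}$ with $\zeta^\pm$ exchanged. To see this standard fact, write a Cartan decomposition $\ga_n=k_n\exp(\mu(\ga_n))l_n$ with $k_n,l_n$ convergent. By general position, $l_n$ moves the compact set into a fixed compact part of the open Bruhat cell. In exponential coordinates on that cell, $\exp\mu(\ga_n)$ is linear with norm tending to $0$.

For $g,g'$ in a finite set $F$ we have $|g\ga g'|=|\ga|+O(1)$. In particular $\delta(F\cE F)\le\delta(\cE)$.

The kernel of the action on $\La$ is finite and acts trivially on $\La^{(2)}\times\R$. Until Section \ref{sec.rel} we replace $\Ga$ by its quotient by this kernel, which changes $\Theta$ on $(1,2]$ by a bounded factor. Points of $\La$ with trivial stabilizer are then dense. By Baire's theorem, it suffices to check that an element $g$ fixing an open set pointwise is trivial. Take $\ga_n$ with $\zeta^+$ in that set. Then $\ga_n^{-1}g\ga_n$ eventually fixes any given compact subset of $\La-\{\zeta^-\}$. Only finitely many elements fix three given points, so some conjugate of $g$ fixes all of $\La$.

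\begin{lemma}\label{lem.return}
Let $Q\subset\La^{(2)}$ be compact and let $\e>0$. There is a function $\omega(t)$, tending to $0$ as $t\to\infty$, such that the following hold whenever $z=(\xi,\eta)\in Q\cap\ga Q$ and $t=t_\ga(z)\ge0$:
\begin{enumerate}
\item $\beta(\ga,\cdot)=|\ga|+O(1)$ outside $B(\ga^{-1}\eta,\e)$, and $t=|\ga|+O(1)$;
\item $\ga$ is $\omega(t)$-Lipschitz outside $B(\ga^{-1}\eta,\e)$, and $\ga^{-1}$ is $\omega(t)$-Lipschitz outside $B(\xi,\e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ga_n$ be as in \eqref{eq.NS}, and suppose that $z_n\to(\xi,\eta)$ and $\ga_n^{-1}z_n\to(\xi',\eta')$ in $Q$. Since $\xi'\ne\eta'$, we have $\zeta^+\in\{\xi,\eta\}$. So \eqref{eq.NS} leaves two possibilities:
\begin{equation}\label{eq.dich}
\begin{aligned}
(\zeta^+,\zeta^-)&=(\xi,\eta')&&\text{and}&t_{\ga_n}(z_n)&=|\ga_n|+O(1)\to+\infty,\\
(\zeta^+,\zeta^-)&=(\eta,\xi')&&\text{and}&t_{\ga_n}(z_n)&=-|\ga_n^{-1}|+O(1)\to-\infty.
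\end{aligned}
\end{equation}
A sequence of counterexamples to the lemma would be of the first kind, and would contradict \eqref{eq.NS}.
\end{proof}

If $g,g'$ are visits of $z$ to $Q$, then $g^{-1}g'$ is a visit of $g^{-1}z\in Q$ at time $t_{g'}(z)-t_g(z)$. Hence visits at boundedly separated times differ by an element of a finite set. In particular, there are $O(1)$ visits in any unit time interval. By \eqref{eq.dich}, visits of $(\xi,\eta)$ at times tending to $+\infty$ have attracting point $\xi$, and visits at times tending to $-\infty$ have attracting point $\eta$.

\begin{lemma}\label{lem.holder}
Let $Y\subset\Om$ be compact and $0<\alpha\le1$. There is a compact set $\tilde Y\subset\La^{(2)}\times\R$ such that $\|f\|_B\ll\|\tilde f\|_{C^\alpha(\tilde Y)}$ for all $f$ vanishing outside $Y$, where $\tilde f$ is the lift of $f$.
\end{lemma}

\begin{proof}
Take a Lipschitz function $\chi$ with compact support $\tilde Y$ whose $\Ga$-translates sum to $1$ over $Y$. Normalize $\|\tilde f\|_{C^\alpha(\tilde Y)}=1$. The function $u(z)=\int(\chi\tilde f)(z,s)\,ds$ is $\alpha$-H\"older and supported in a fixed compact set $Q\supset Q_0$. Moreover,
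\begin{equation}\label{eq.sumu}
I_f(\ga,z)=\sum_{0\le t_g(z)\le t_\ga(z)}u(g^{-1}z)+O(1).
\end{equation}

Let $z=(\xi,\eta)$ and $z'=(\xi',\eta')$ be as in the definition of $\|f\|_B$. List the visits of $z$ to $Q$ at times in $[0,t_\ga(z)]$ in order of time, as $g_0,\dots,g_n$. Choose $\e$ so that the pairs in $Q$ are $2\e$-separated. Choose $k$ so that $\omega\le\min(1/2,\e/\diam\La)$ at the time difference of any two visits at least $k$ places apart.

Both $\eta$ and $\eta'$ are $2\e$-far from $\xi$, because $Q_0$ is a product. By Lemma \ref{lem.return}, $d(g_j^{-1}\eta,g_j^{-1}\eta')\le\e$ for $j\ge k$. Then $g_j^{-1}\eta'$ is $\e$-far from $g_j^{-1}\xi$, so this distance is halved every $k$ steps. The same argument, run backward from $\ga$, applies to $\xi$ and $\xi'$. Hence
\[
d(g_j^{-1}z,g_j^{-1}z')\ll2^{-\min(j,n-j)/k}.
\]
Lemma \ref{lem.return}(1), applied to $g_j$ and to $g_j^{-1}\ga$, now gives $0\le t_{g_j}(z')\le t_\ga(z')$ for all but $O(1)$ indices $j$. The same statements hold with $z$ and $z'$ exchanged. Thus the sums \eqref{eq.sumu} for $z$ and $z'$ differ by $O(1)$.
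\end{proof}

\subsection*{Cross-sections and entropy}
Extend $h$ homogeneously to finite invariant measures, and define the \emph{deficit}
\[
D(m)=|m|-h(m).
\]
For a relatively compact Borel set $Q\subset\La^{(2)}$, define the \emph{flux}
\[
\rho_Q(m)=\int\#\{t\in[0,1):\phi_tx\in[Q]\}\,dm(x).
\]
For each compact $Y\subset\Om$ there is a compact $Q$ with $m(Y)\ll\rho_Q(m)$. For each $Q$ there is a compact $Y$ with $\rho_Q(m)\ll m(Y)$. Entropy and flux commute with ergodic decomposition, so inequalities that are linear in $m$ need only be checked for ergodic probability measures.

Let $m$ be such a measure, with $\rho=\rho_Q(m)>0$. Choose a Borel set $\Sigma\subset Q$ mapping bijectively onto $[Q]$. The first return map $T$ of $\Sigma$, with return time $r$, preserves an induced probability measure. Write $\E_m$ for its expectation. The formulas of Kac and Abramov read $\E_mr=1/\rho$ and $h(m)=\rho\,h(T)$. Choose $g_1:\Sigma\to\Ga$ measurably so that $Tz=g_1(z)^{-1}z$ and $t_{g_1(z)}(z)=r(z)$. Put $g_n(z)=g_1(z)g_1(Tz)\cdots g_1(T^{n-1}z)$.

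\begin{lemma}\label{lem.entropy}
We have $\E_m|g_n|=n/\rho+O(1)$. If $g_n\in\cE$ almost surely and $u:\cE\to\R$ is such that $u(g_n)$ is integrable, then
\[
h(m)\le\frac\rho n\Big(\E_mu(g_n)+\log\sum_{\ga\in\cE}e^{-u(\ga)}\Big).
\]
In particular, $D(m)\ge0$ for every finite invariant measure.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem.return}(1). The sequence $(g_n(T^{nj}z))_{j\in\mathbb Z}$ determines visits of $z$ at times tending to $\pm\infty$, and hence determines $z$. So $g_n$ defines a generator for $T^n$, and $n\,h(T)\le H(g_n)$, where $H$ is Shannon entropy. By Jensen's inequality, $H(g_n)$ is at most the expression in parentheses. For the last claim, take $u=s|\cdot|$ with $s>1$ and $\cE=\Ga$, and let $n\to\infty$ and then $s\to1$.
\end{proof}

\subsection*{BMS measures}
Suppose that $\Theta(1)=\infty$, and let $\bar\beta$ be the cocycle of $\psi\circ\mathrm i$. There is a unique probability measure $\nu$ on $\La$ with $\nu(\ga E)=\int_Ee^{-\beta(\ga,\xi)}d\nu(\xi)$ for all $\ga$ and all Borel sets $E$. It has full support. Define $\bar\nu$ in the same way from $\bar\beta$. The Gromov product composed with $\psi$ is a smooth function $\mathsf g$ on pairs of flags in general position, and
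\begin{equation}\label{eq.gromov}
\mathsf g(\ga\xi,\ga\eta)=\mathsf g(\xi,\eta)+\beta(\ga,\xi)+\bar\beta(\ga,\eta).
\end{equation}
The Radon measure $m_\psi$ is induced by $e^{\mathsf g(\xi,\eta)}d\nu(\xi)\,d\bar\nu(\eta)\,ds$. It is conservative and ergodic by the Hopf--Tsuji--Sullivan dichotomy. For these facts see \cite{CZZ1}, \cite[Theorem 10.2]{KOW} and \cite{BCZZ1}.

\section{Markov rectangles}

Let $U^\pm\subset\La$ be non-empty open sets with disjoint closures. We call $R=U^+\times U^-$ a \emph{Markov rectangle} if the following hold whenever $\ga\ne e$, $z\in R\cap\ga R$ and $t_\ga(z)\ge0$:
\begin{itemize}
\item $\ga U^+\subset U^+$ and $\ga^{-1}U^-\subset U^-$;
\item $\ga|_{U^+}$ and $\ga^{-1}|_{U^-}$ are $\frac1{10}$-Lipschitz, and $\beta(\ga,\cdot)\ge1$ on $U^+$.
\end{itemize}

\begin{proposition}\label{prop.markov}
Every non-empty open subset of $\La^{(2)}$ contains the closure of a Markov rectangle.
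\end{proposition}

\begin{proof}
Choose $(\xi_0,\eta_0)$ in the given set with trivial stabilizer. Let $B^+\subset V^+\subset W^+$ be the open balls about $\xi_0$ of radii $\e,2\e,3\e$. Define $B^-,V^-,W^-$ about $\eta_0$ in the same way, and put $V=V^+\times V^-$ and $W=W^+\times W^-$.

Call $\ga\ne e$ \emph{forward} if $t_\ga(z)\ge0$ for some $z\in W\cap\ga W$. If $\ga\ne e$ and $W\cap\ga W\ne\emptyset$, then $\ga$ or $\ga^{-1}$ is forward. As $\e\to0$, the forward elements leave every finite set. By Lemma \ref{lem.return}, we may therefore fix $\e$ so that every forward $\ga$ is $\frac1{10}$-Lipschitz on $W^+$, has $\frac1{10}$-Lipschitz inverse on $W^-$, and satisfies $\beta(\ga,\cdot)\ge1$ on $W^+$. If such a $\ga W^+$ meets $V^+$, then $\ga W^+\subsetneq W^+$. Likewise, if $\ga^{-1}W^-$ meets $V^-$, then $\ga^{-1}W^-\subsetneq W^-$.

Let $M$ be the monoid generated by the forward $\ga$ with $V\cap\ga V\ne\emptyset$. Every $g\in M$ satisfies $gW^+\subset W^+$ and $g^{-1}W^-\subset W^-$. Suppose that $g\ne g'$ are in $M$ and $\xi\in gV^+\cap g'V^+$. Then $g$ and $g'$ are visits of $(\xi,\eta_0)$ to $W$. Hence
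\begin{equation}\label{eq.alt}
g^{-1}g'\text{ is forward},\qquad\text{or}\qquad g'^{-1}g\text{ is forward and }gW^+\subsetneq g'W^+.
\end{equation}

Make $M$ a graph by joining $g$ and $g'$ when $gB^+\cap g'B^+\ne\emptyset$. Let $\mathcal C\subset M$ be finite and connected, and let $g\in\mathcal C$ be such that $gW^+$ is maximal under inclusion. We claim that $\mathcal CB^+\subset gV^+$, and argue by induction on $\#\mathcal C$. Each component $\mathcal C'$ of $\mathcal C-\{g\}$ satisfies $\mathcal C'B^+\subset g'V^+$ for some $g'\in\mathcal C'$, and this set meets $gB^+$. By \eqref{eq.alt} and maximality, $g^{-1}g'$ is forward. So $g^{-1}g'V^+$ has diameter at most $0.4\e$ and meets $B^+$. It is therefore contained in $V^+$, which proves the claim.

Let $U^+$ be the union of the sets $gB^+$ over the component of $e$. The claim, with $g=e$, gives $B^+\subset U^+\subset V^+$. Left multiplication by $\ga\in M$ preserves adjacency. Hence $\ga U^+$ is contained in $U^+$ as soon as it meets $U^+$. Construct $U^-$ symmetrically from the sets $g^{-1}B^-$, $g\in M$. A forward element $\ga$ with $R\cap\ga R\ne\emptyset$ belongs to $M$, so $R=U^+\times U^-$ is a Markov rectangle.
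\end{proof}

Fix a Markov rectangle $R$. Let $S$ consist of $e$ and the elements $\ga$ occurring in its definition. For $w\in S$ we have $R\cap wR=wU^+\times U^-$, and $S$ is a monoid. Distinct visits to $R$ are at least unit time apart, so $z\mapsto[z]$ is injective on $R$.

Let $\cA$ be the set of elements of $S-\{e\}$ that are not products of two elements of $S-\{e\}$. For $z\in R\cap wR$ with $w\in S$, the visits of $z$ to $R$ at times in $[0,t_w(z)]$ are exactly the left factors of $w$ in $S$. It follows that $S$ is the free monoid on $\cA$, and that the word length $\ell(w)$ counts the returns to $R$. Let $S_n$ be the set of words of length $n$. The sets $wU^+$, $w\in S_n$, are disjoint. By Lemma \ref{lem.return}, for $w,w'\in S$,
\begin{equation}\label{eq.add}
\begin{gathered}
\beta(w,\cdot)=|w|+O(1)\text{ on }U^+,\\
|ww'|=|w|+|w'|+O(1),\qquad\ell(w)\le|w|+O(1).
\end{gathered}
\end{equation}

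The next lemma moves the ends of an orbit segment into a prescribed open set.

\begin{lemma}\label{lem.connect}
Let $Q_1,Q_2\subset\La^{(2)}$ be compact, let $N$ be a neighborhood of $Q_2$, and let $O\subset\La^{(2)}$ be open and non-empty. There are a finite set $F\subset\Ga$ and $L>0$ with the following property. If $z\in Q_1\cap\ga Q_1$ and $t_\ga(z)\ge L$, then there are
\[
f_1,f_2\in F,\qquad\ga'=f_1^{-1}\ga f_2,\qquad z'\in O\cap\ga'O\ \text{ with }t_{\ga'}(z')>0,
\]
such that for each visit $g$ of $z'$ to $Q_2$ at a time in $[L,t_{\ga'}(z')-L]$, the element $f_1g$ is a visit of $z$ to $N$ at a time in $(0,t_\ga(z))$.
\end{lemma}

\begin{proof}
We may assume that $O=O^+\times O^-$, where $O^\pm$ have disjoint closures. Choose compact sets $C^\pm\subset O^\pm$ with non-empty interior and a point $(\xi_0,\eta_0)\in C^+\times C^-$. By minimality, $FC^+=FC^-=\La$ for some finite $F$. Choose $f_1,f_2\in F$ so that $z_1=f_1^{-1}z=(\xi,\eta)$ satisfies $\xi\in C^+$ and $\ga'^{-1}\eta\in C^-$. Both $z_1$ and $\ga'^{-1}z_1$ lie in $F^{-1}Q_1$. Passing from $(z,\ga)$ to $(z_1,\ga')$ changes times by $O(1)$.

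We apply Lemma \ref{lem.return} to $F^{-1}Q_1\cup Q_2\cup\overline O$, with $\e$ so small that the pairs in this set are $3\e$-separated. Below, ``close'' means at a distance tending to $0$ as $L\to\infty$.

The lemma for $(z_1,\ga')$ shows that $\ga'\xi_0$ is close to $\xi$ and that $\ga'^{-1}\eta_0$ is close to $\ga'^{-1}\eta$. So $z'=(\ga'\xi_0,\eta_0)$ lies in $O\cap\ga'O$, and $t_{\ga'}(z')=|\ga'|+O(1)>0$.

Let $g$ be as in the statement. The lemma for $(z',g)$ shows that $g^{-1}\eta$ is close to $g^{-1}\eta_0$. The lemma for $(g^{-1}z',g^{-1}\ga')$ shows that $g^{-1}\xi$ is close to $g^{-1}\ga'\xi_0$. Hence $g^{-1}z_1\in N$. By part (1) of the lemma, $t_g(z_1)$ and $t_{\ga'}(z_1)-t_g(z_1)$ differ by $O(1)$ from the corresponding times for $z'$. They are thus at least $L-O(1)$, which gives the claim for large $L$.
\end{proof}

\begin{lemma}\label{lem.series}
Put $Z_n(s)=\sum_{w\in S_n}e^{-s|w|}$. There are numbers $\pi(s)>0$ such that, uniformly in $n\ge1$ and $1<s\le2$,
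\[
Z_n(s)\asymp e^{-n\pi(s)},\qquad\Theta(s)\asymp1/\pi(s).
\]
Moreover, $Z_n(1)\ll1$ and $\delta(S)=1$.
\end{lemma}

\begin{proof}
Let $Q_1=\{(\xi,\eta):d(\xi,\eta)\ge\frac14\diam\La\}$. For any $L$, all but finitely many $\ga$ admit $z\in Q_1\cap\ga Q_1$ with $t_\ga(z)\ge L$. Indeed, along a sequence as in \eqref{eq.NS}, take $z=(\ga_n\xi',\eta)$ with $d(\xi',\zeta^-)$ and $d(\eta,\zeta^+)$ at least $\frac12\diam\La$. By Lemma \ref{lem.connect} with $O=R$, the set $FSF^{-1}$ contains all but finitely many elements of $\Ga$. Thus $\delta(S)=1$ and $\sum_{n\ge0}Z_n(s)\asymp\Theta(s)$.

By \eqref{eq.add}, $Z_{n+k}(s)\asymp Z_n(s)Z_k(s)$. Fekete's lemma gives $Z_n(s)\asymp e^{-n\pi(s)}$. We have $\pi(s)>0$ because $\Theta(s)<\infty$, and $\pi(s)\ll1$ because $Z_1(s)\gg1$. Summing over $n$ gives $\Theta(s)\asymp1/\pi(s)$. Letting $s\to1$ in $Z_n(s)\ll1$ gives $Z_n(1)\ll1$.
\end{proof}

\begin{lemma}\label{lem.realize}
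Let $\bp$ be a finitely supported probability vector on $S_n$, $n\ge1$. There is a finite invariant measure $m$ with
\[
n\le\rho_R(m)\le n+O(1),\qquad h(m)=H(\bp),\qquad|m|=\sum_w\bp(w)|w|+O(1).
\]
For every bounded Borel function $f$, the integral $m(f)$ differs by $O(\|f\|_\infty)$ from an average of $I_f(w,z)$, in which $w$ has law $\bp$ and $z\in R\cap wR$.
\end{lemma}

\begin{proof}
There is $w_0\in S$ with $w_0\overline{U^+}\subset U^+$ and $w_0^{-1}\overline{U^-}\subset U^-$. To find it, apply Lemma \ref{lem.connect} with $\overline O\subset R$ and $t_\ga(z)$ large, and use Lemma \ref{lem.return}(2).

Suppose that $x\in\cA^{\mathbb Z}$ contains $w_0$ infinitely often in both directions. The nested sets $x_1\cdots x_k\overline{U^+}$ and $x_0^{-1}\cdots x_{-k}^{-1}\overline{U^-}$ then shrink to the two coordinates of a point of $R$. The itinerary of this point under the return map is $x$.

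Concatenate independent blocks $ww_0$, with $w$ of law $\bp$, and add up the first $n+\ell(w_0)$ shifts of the resulting distribution. This gives a shift-invariant measure of mass $n+\ell(w_0)$. Let $m$ be its suspension. The assertions follow from the formulas of Kac and Abramov and from \eqref{eq.add}.
\end{proof}

We will mostly take $\bp$ proportional to $e^{-u}$ on a finite set $\cE\subset S_n$. In that case
\begin{equation}\label{eq.gibbs}
H(\bp)=\sum_w\bp(w)u(w)+\log\sum_{w\in\cE}e^{-u(w)}.
\end{equation}

\begin{corollary}\label{cor.realize}
Let $\cE\subset S$ and $0<s<\delta(\cE)$. For arbitrarily large $k$, some $\bp$ supported in $\cE$ gives a measure with $|m|=k+O(1)$ and $h(m)\ge sk$. In particular, the supremum of $h$ over invariant probability measures is $1$.
\end{corollary}

\begin{proof}
Words with $k\le|w|<k+1$ have only $O(k)$ possible lengths. So for infinitely many $k$, at least $e^{sk}$ such words in $\cE$ have a common length. Take $\bp$ uniform on them.
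\end{proof}

\section{Mass of measures of nearly maximal entropy}

In this section we prove Theorem \ref{thm.B}(1). The main ingredient is the following inequality, which holds for every transverse group.

\begin{proposition}\label{prop.hardy}
Let $Y\subset\Om$ be compact, and let $O\subset\La^{(2)}$ be non-empty, open and relatively compact. For all finite invariant measures $m$,
\[
m(Y)\ll D(m)+\rho_O(m).
\]
\end{proposition}

\begin{proof}
Choose a compact set $Q\supset O$ with $m(Y)\ll\rho_Q(m)$. Let $\cB_k$ be the set of $\ga$ for which some $z\in Q\cap\ga Q$ with $t_\ga(z)>0$ has at most $k$ visits to $O$ at times in $(0,t_\ga(z))$. We first show that
\begin{equation}\label{eq.Bk}
\sum_{\ga\in\cB_k}e^{-|\ga|}<\infty .
\end{equation}
Take a Markov rectangle $R$ with $\overline R\subset O$. Apply Lemma \ref{lem.connect} with $Q_1=Q$, $Q_2=\overline R$, the neighborhood $O$, and the target open set $R$. All but finitely many $\ga\in\cB_k$ lie in $FwF^{-1}$ for some $w\in S$ with $\ell(w)\le k+O(1)$. Since $Z_n(1)\ll1$, this proves \eqref{eq.Bk}.

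Now let $m$ be an ergodic probability measure. We may assume that $\rho=\rho_Q(m)>0$. Consider the elements $g_n$ associated with $Q$. There are $O(1)$ visits to $Q$ per unit time, so for a constant $C$ independent of $m$,
\[
g_n\in\cE_n:=\{\ga\in\cB_{Cn}:|\ga|\ge n/C-C\},\qquad\E_m|g_n|\le n/\rho+C.
\]
Put $M=C+1$. By \eqref{eq.Bk}, we can choose first $n$ and then $M'>0$, both independent of $m$, so that
\[
\sum_{\ga\in\cE_n\cap\cB_0}e^{-|\ga|}\le\tfrac12e^{-M},\qquad\sum_{\ga\in\cE_n}e^{-|\ga|}\le\tfrac12e^{M'}.
\]
Let $u(\ga)=|\ga|-M$ on $\cB_0$ and $u(\ga)=|\ga|+M'$ elsewhere. Then $\sum_{\cE_n}e^{-u}\le1$.

By the ergodic theorem, the expected number of crossings of $[O]$ during $n$ returns to $[Q]$ is $n\rho_O(m)/\rho$. This bounds the probability that $g_n\notin\cB_0$. Lemma \ref{lem.entropy} therefore gives
\[
h(m)\le1-\frac\rho n+(M+M')\rho_O(m).
\]
Thus $\rho_Q(m)\ll D(m)+\rho_O(m)$.
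\end{proof}

\subsection*{Proof of Theorem \ref{thm.B}(1)}
Let $R$ be any Markov rectangle and put $s=1+\e$. Apply Lemma \ref{lem.entropy} with $Q=R$, $\cE=S_n$ and $u=s|\cdot|$, and let $n\to\infty$. By Lemma \ref{lem.series} we obtain $\pi(s)\rho_R(m)\le D(m)+\e|m|$, that is,
\begin{equation}\label{eq.flux}
\rho_R(m)\ll(D(m)+\e|m|)\,\Theta(1+\e).
\end{equation}
Together with Proposition \ref{prop.hardy} and $\Theta\gg1$, this proves the upper bound.

For the lower bound, choose $R$ so that $Y$ contains $\phi_J[R]$ for a short interval $J$. Then $m(Y)\gg\rho_R(m)$. Take $\bp$ proportional to $e^{-s|w|}$ on a finite subset of $S_n$ carrying at least half of $Z_n(s)$. By Lemma \ref{lem.realize} and \eqref{eq.gibbs}, the resulting measure satisfies
\[
D(m)+\e|m|\le n\pi(s)+O(1)\le2\pi(s)\rho_R(m)
\]
for $n$ large. Normalize $m$. Mix it, with weight $\e/(2D(m)+2\e)$, with a measure in $\cM_{\e/2}$, which exists by Corollary \ref{cor.realize}. The mixture lies in $\cM_\e$, and its flux through $R$ is at least $\e/(4\pi(s))\asymp\e\Theta(1+\e)$.
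\qed

\section{Comparison with the BMS measure}\label{sec.compare}

Assume in this section that $\Theta(1)=\infty$. Fix a Markov rectangle $R\subset Q_0$ and write $\rho=\rho_R$. Let $Y$ be either a compact subset of $\Om$ or $\Om$ itself, and suppose that
\begin{equation}\label{eq.dom}
m(Y)\ll D(m)+\rho(m)
\end{equation}
for all finite invariant measures $m$. For compact $Y$ this is automatic by Proposition \ref{prop.hardy}.

\begin{theorem}\label{thm.compare}
We have $m_\psi(Y)<\infty$. For every Bowen function $f$ vanishing outside $Y$ and every finite invariant measure $m$,
\[
\Big|m(f)-\frac{\rho(m)}{\rho(m_\psi)}m_\psi(f)\Big|\ll\|f\|_B\Big(\sqrt{\rho(m)D(m)}+D(m)\Big).
\]
\end{theorem}

\subsection*{The return process}
Let $\PP$ be the probability measure on $R$ proportional to $e^{\mathsf g}\nu\otimes\bar\nu$. It is the return measure of $m_\psi$. By conservativity, $\nu$-almost every $\xi\in U^+$ has an infinite itinerary $x_1,x_2,\ldots\in\cA$, defined by $\xi\in x_1\cdots x_nU^+$.

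For $\eta\in U^-$, let $\PP_\eta$ be the probability measure on $U^+$ proportional to $e^{\mathsf g(\cdot,\eta)}\nu$. By \eqref{eq.gromov}, conditionally on $x_1\cdots x_n=w$, the point $w^{-1}\xi$ has law $\PP_{w^{-1}\eta}$. Since $\mathsf g$ is Lipschitz on $\overline R$, \eqref{eq.add} gives
\begin{equation}\label{eq.trans}
\begin{gathered}
\PP_\eta(x_1\cdots x_n=w)\asymp e^{-|w|}\qquad(w\in S_n),\\
|\PP_\eta(x_1=a)-\PP_{\eta'}(x_1=a)|\ll d(\eta,\eta')e^{-|a|}\qquad(a\in\cA).
\end{gathered}
\end{equation}
For $a\in\cA$, let $\tau(a)$ be the infimum of $I_{1_Y}(a,z)$ over $z\in R\cap aR$.

\begin{lemma}\label{lem.tail}
There is $\kappa>0$ with $\sum_{a\in\cA}e^{-|a|+\kappa\tau(a)}<\infty$. Moreover, $m_\psi(Y)<\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.realize} with $n=1$ and \eqref{eq.dom} give $\kappa>0$ such that
\[
\kappa\sum_a\bp(a)\tau(a)\le\sum_a\bp(a)|a|-H(\bp)+O(1)
\]
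for all finitely supported $\bp$. By \eqref{eq.gibbs}, the finite partial sums of the series are bounded.

The second claim is clear for compact $Y$. If $Y=\Om$, then $\tau(a)=|a|+O(1)$. So the return time has an exponential moment under $\PP$, and $|m_\psi|<\infty$ by ergodicity and Kac's formula.
\end{proof}

Let $f$ vanish outside $Y$, with $\|f\|_B\le1$. Put $\lambda=m_\psi(f)/\rho(m_\psi)$, so that $\lambda=O(1)$. For each $w\in S$ choose $z_w\in R\cap wR$, and set
\[
\Phi(w)=I_f(w,z_w)-\lambda\ell(w),\qquad\Phi_n=\Phi(x_1\cdots x_n).
\]
Another choice of $z_w$ changes $\Phi(w)$ by at most $1$. Hence, uniformly in $f$,
\begin{equation}\label{eq.qm}
\Phi(ww')=\Phi(w)+\Phi(w')+O(1),\quad|\Phi(a)|\le\tau(a)+O(1),\quad\E\Phi_n=O(1).
\end{equation}
The last estimate is Kac's formula for $m_\psi$.

\begin{lemma}\label{lem.couple}
For any $\eta,\eta'\in U^-$ there is a coupling $(x,x')$ of $\PP_\eta$ and $\PP_{\eta'}$ such that $\|\Phi_n-\Phi'_n\|_{L^2}\ll1$ for all $n$, where $\Phi_n'=\Phi(x_1'\cdots x_n')$.
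\end{lemma}

\begin{proof}
Couple letter by letter, using at each step a maximal coupling of the two conditional laws. After $j$ consecutive agreements, the current points of $U^-$ are $O(10^{-j})$ apart. By \eqref{eq.trans}, the next letters then disagree, with a prescribed one of them equal to $a$, with probability $O(10^{-j}e^{-|a|})$. Also, the probability of agreement at any step is bounded below. So from any pair of points, the probability of never disagreeing is at least some $q>0$.

Let $\Xi_i=1+|\Phi(a)|+|\Phi(a')|$ if the $i$-th disagreement occurs and has letters $a,a'$. Let $\Xi_i=0$ if there is no $i$-th disagreement. By \eqref{eq.qm} and Lemma \ref{lem.tail},
\[
\E\,\Xi_1^2\ll\sum_{j\ge0}10^{-j}\sum_{a\in\cA}e^{-|a|}(1+\tau(a))^2\ll1 .
\]
The Markov property gives $\E\,\Xi_i^2\ll(1-q)^{i-1}$. Cutting both words at their disagreements, we get $|\Phi_n-\Phi_n'|\ll\sum_i\Xi_i$ from \eqref{eq.qm}. Minkowski's inequality finishes the proof.
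\end{proof}

\begin{proposition}\label{prop.pressure}
There is $t_0>0$, independent of $f$, such that
\[
\mathsf P(t)=\lim_{n\to\infty}\frac1n\log\sum_{w\in S_n}e^{-|w|+t\Phi(w)}
\]
exists for $|t|\le t_0$ and satisfies $\mathsf P(t)\ll t^2$ uniformly in $f$. There is $v=v(f)\ge0$ such that $\mathsf P(t)=vt^2/2+o(t^2)$. Under $\PP$, the variables $\Phi_n/\sqrt n$ converge in law to a centered Gaussian of variance $v$. If $\Phi$ is unbounded on $S$, then $v>0$.
\end{proposition}

\begin{proof}
Put $t_0=\kappa/2$. The limit exists by \eqref{eq.add}, \eqref{eq.qm}, Lemma \ref{lem.tail} and Fekete's lemma. By \eqref{eq.trans}, the sum is comparable to $\E_\eta e^{t\Phi_n}$.

Lemma \ref{lem.couple} shows that, uniformly in $\eta$,
\[
\E_\eta\Phi_n=O(1),\qquad\|\Phi_k\|_{L^2(\PP_\eta)}=b_k+O(1),
\]
where $b_k$ is the value of this norm at one fixed $\eta$. So the martingale $M_j=\E_\eta[\Phi_n\mid x_1,\dots,x_j]$, $0\le j\le n$, satisfies $M_j=\Phi_j+O(1)$.

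Consider an increment
\[
\Delta=M_{j+k}-M_j=\Phi(x_{j+1}\cdots x_{j+k})+O(1).
\]
Conditionally on the first $j$ letters, $\Delta$ has mean $0$ and $L^2$-norm $b_k+O(1)$. By Lemma \ref{lem.tail}, the conditional mean of $e^{\kappa|\Delta|}$ is $O_k(1)$. Expand $e^{t\Delta}$ and multiply over consecutive blocks of length $k$. For $|t|\le t_0$ this gives
\begin{equation}\label{eq.laplace}
\log\E_\eta e^{t\Phi_n}=\Big\lfloor\frac nk\Big\rfloor\Big(\frac{t^2}2\big(b_k+O(1)\big)^2+O_k(|t|^3)\Big)+O_k(|t|).
\end{equation}

The case $k=1$ gives $\mathsf P(t)\ll t^2$. Let $\underline v$ and $\overline v$ be the lower and upper limits of $2\mathsf P(t)/t^2$ as $t\to0$. By \eqref{eq.laplace},
\[
\sqrt{\overline vk}-O(1)\le b_k\le\sqrt{\underline vk}+O(1)
\]
for every $k$. Hence $\underline v=\overline v=:v$ and $b_k^2/k\to v$. Put $t=y/\sqrt n$ in \eqref{eq.laplace}, and let $n\to\infty$ and then $k\to\infty$. We get $\E e^{y\Phi_n/\sqrt n}\to e^{vy^2/2}$ for all real $y$, which is the central limit theorem.

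Finally, suppose that $\Phi$ is unbounded. Then there is a word $w$, of some length $k$, whose occurrence as $x_{j+1}\cdots x_{j+k}$ forces $|\Delta|\ge1$. By \eqref{eq.trans}, the conditional variance of $\Delta$ is then $\gg e^{-|w|}$. The same expansion gives $v>0$.
\end{proof}

There is a compactly supported Lipschitz function $f$ with $m_\psi(f)=0$ and $v(f)>0$. Indeed, the word $w_0$ of Lemma \ref{lem.realize} defines a closed orbit through $[R]$. Since $m_\psi$ has full support, we can choose $f$ with $m_\psi(f)=0$ and with positive integral over this orbit. Then $\Phi(w_0^n)\to\infty$.

\subsection*{Proof of Theorem \ref{thm.compare}}
After decreasing $t_0$, we claim that
\begin{equation}\label{eq.key}
t\big(m(f)-\lambda\rho(m)\big)\le D(m)+\mathsf P(t)\rho(m)\qquad(|t|\le t_0).
\end{equation}
We may take $m$ to be an ergodic probability measure. If $\rho(m)=0$, then $|m(f)|\le m(Y)\ll D(m)$ by \eqref{eq.dom}, and the claim holds for $t_0$ small. Otherwise,
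\[
\E_m\Phi(g_n)=n\big(m(f)/\rho(m)-\lambda\big)+O(1).
\]
Apply Lemma \ref{lem.entropy} with $Q=R$, $\cE=S_n$ and $u=|\cdot|-t\Phi$, and let $n\to\infty$. This proves \eqref{eq.key}. The theorem follows from $\mathsf P(t)\ll t^2$ by optimizing over $|t|\le t_0$.
\qed

\subsection*{Proof of Theorem \ref{thm.B}(2) and (3)}
For $m\in\cM_\e$ we have $\rho(m)\ll\e\Theta(1+\e)$ by \eqref{eq.flux}. So the first inequality in (2) follows from Theorem \ref{thm.compare}. The second holds because $\e\Theta(1+\e)\ll1$ by part (1).

For (3), take $f$ as above, with $m_\psi(f)=0$ and $v(f)>0$. By monotonicity, it suffices to prove the lower bound for small $\e$. Let $n+1$ be the least integer with
\[
\PP(|x_1\cdots x_{n+1}|>1/\e)>1/4 .
\]
Then $n\to\infty$ as $\e\to0$. By \eqref{eq.trans}, this event has $\PP_\eta$-probability $\gg1$ for all $\eta$. Hence, for small $\e$, we have $\E_\eta e^{-\e|x_1\cdots x_{n+1}|}\le1-c$ with a constant $c>0$. Iterating and using \eqref{eq.add}, we get $Z_{k(n+1)}(1+\e)\ll(1-c/2)^k$ for all $k$. Lemma \ref{lem.series} now gives $n\gg\Theta(1+\e)$.

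By the central limit theorem, $\PP(\Phi_n\ge c'\sqrt n)\ge1/3$ for a constant $c'>0$. So there is a finite set $\cE\subset S_n$ with $\sum_\cE e^{-|w|}\gg1$ on which $\Phi(w)\ge c'\sqrt n$ and $|w|\le1/\e$. Lemma \ref{lem.realize}, with $\bp$ proportional to $e^{-|w|}$ on $\cE$, gives a measure with
\[
D(m)\ll1,\qquad|m|\ll1/\e,\qquad m(f)\gg\sqrt n .
\]
Add to $m$ an invariant measure of very small deficit, so that the total mass becomes $M/\e$ for a large constant $M$. This is possible by Corollary \ref{cor.realize}. By (2), the added measure changes the integral of $f$ as little as we wish. The normalized sum lies in $\cM_\e$, and its integral of $f$ is $\gg\e\sqrt n\gg\e\sqrt{\Theta(1+\e)}$.
\qed

\subsection*{Proof of Corollary \ref{cor.OP}}
The supremum is $1$ by Corollary \ref{cor.realize}. Suppose that $h(m)=1$. If $\Theta(1)<\infty$, then Theorem \ref{thm.B}(1) gives $m(Y)=0$ for every compact $Y$, which is absurd. So $\Theta(1)=\infty$. By Theorem \ref{thm.compare} and Lemma \ref{lem.holder}, $m$ is a multiple of $m_\psi$, which is therefore finite.

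Conversely, if $m_\psi$ is finite, then \eqref{eq.trans} gives $H(x_1\cdots x_n)=n\E r+O(1)$. Abramov's formula then yields $h(\bar m_\psi)=1$.
\qed

\section{Entropy at infinity and effective uniqueness}\label{sec.inf}

We now prove the part of Theorem \ref{thm.C} that concerns general transverse groups. Fix a Markov rectangle $R\subset Q_0$ and write $\rho=\rho_R$.

\begin{lemma}\label{lem.avoid}
Let $Q$ be compact with non-empty interior, let $N$ be a compact neighborhood of $Q$, and let $Q_1$ be compact. Let $\cE$ be the set of $\ga$ for which some $z\in Q_1\cap\ga Q_1$ with $t_\ga(z)>0$ has no visit to $N$ at a time in $(0,t_\ga(z))$. Then $\delta(\cE)\le\delta(\Ga_Q)$. In particular, $\delta(\Ga_N)\le\delta(\Ga_Q)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem.connect} with $Q_2=Q$ and $O=\operatorname{int}Q$. For all but finitely many $\ga\in\cE$, we have $t_{\ga'}(z')>2L$, and $z'$ has no visit to $Q$ at a time in $[L,t_{\ga'}(z')-L]$. Let $g$ be a last visit before this interval and $g'$ a first visit after it. Then $g^{-1}g'\in\Ga_Q$, while $g$ and $g'^{-1}\ga'$ lie in a fixed finite set. So $\cE$ is contained, up to a finite set, in $F'\Ga_QF'$ with $F'$ finite.
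\end{proof}

\subsection*{Proof that $h_\infty=\delta_\infty$}
Let $Q$ and $N$ be as in Lemma \ref{lem.avoid}, and let $s>\delta(\Ga_Q)$. We claim that, for some $C$ and all finite invariant $m$,
\begin{equation}\label{eq.inf}
h(m)\le s|m|+C\rho_N(m).
\end{equation}
Let $m$ be an ergodic probability measure. If $\rho_N(m)>0$, apply Lemma \ref{lem.entropy} to $N$, with $n=1$, $\cE=\Ga_N$ and $u=s|\cdot|$. If $\rho_N(m)=0$, choose a compact $Q_1$ of positive flux. The associated $g_n$ all lie in the set $\cE$ of Lemma \ref{lem.avoid}, and letting $n\to\infty$ in Lemma \ref{lem.entropy} gives $h(m)\le s$. This proves \eqref{eq.inf}, and hence $h_\infty\le\delta_\infty$.

Conversely, let $0<s<\delta_\infty$ and let $Y\subset\Om$ be compact. Take a compactly supported Lipschitz function $f\ge1_Y$. Choose a compact $Q_2$ such that $\operatorname{supp}f\subset\phi_J[Q_2]$ for a bounded interval $J$, and let $N$ be a compact neighborhood of $Q_2$. Apply Lemma \ref{lem.connect} to the elements of $\Ga_N$, with $Q_1=N$ and $O=R$. The resulting $\ga'\in S$ form a set of critical exponent at least $\delta(\Ga_N)>s$, and $I_f(\ga',z')=O(1)$.

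By Lemma \ref{lem.holder}, $I_f(\ga',\cdot)=O(1)$ on all of $R\cap\ga'R$. Corollary \ref{cor.realize} thus gives, for arbitrarily large $k$, measures with $|m|=k+O(1)$, $h(m)\ge sk$ and $m(Y)=O(1)$. Normalize them, let $Y$ exhaust $\Om$, and let $s\to\delta_\infty$. We obtain a sequence tending vaguely to $0$ with entropy tending to $\delta_\infty$.
\qed

\subsection*{Proof of the equivalences in Theorem \ref{thm.C}}
If (3) holds and $h(m_n)\to1$, then $m_n$ converges vaguely to the probability measure $\bar m_\psi$. This gives (2). If $\delta_\infty=1$, the sequence just constructed violates (2). It remains to deduce (3) from (1).

By \eqref{eq.inf} with $s<1$ and Proposition \ref{prop.hardy}, we have $|m|\ll D(m)+\rho(m)$. If $\Theta(1)$ were finite, letting $\e\to0$ in \eqref{eq.flux} would give $|m|\ll D(m)$, contrary to Corollary \ref{cor.realize}. So $\Theta(1)=\infty$, and Section \ref{sec.compare} applies with $Y=\Om$. In particular, $m_\psi$ is finite.

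For probability measures we have $\rho(m)\le1$ and $D(m)\le1$. So Theorem \ref{thm.compare}, applied to $f-\bar m_\psi(f)$, gives \eqref{eq.ekp}. Applied to the constant function $1$, it shows that $\rho(m)\to\bar\rho:=\rho(\bar m_\psi)$ as $h(m)\to1$.

From now on let $m_\psi(f)=0$ and $\|f\|_B\le1$, and put $v=v(f)$. We use the following case of \cite[Theorem 1.1]{MT}. Consider a suspension of an ergodic system with roof function $r\in L^2$, and a bounded observable of mean zero. If $r$ and the induced observable satisfy the central limit theorem, the latter with variance $v$, then the observable satisfies the central limit theorem for the flow, with variance $v/\E r$. The hypotheses hold here by Lemma \ref{lem.tail} and by Proposition \ref{prop.pressure} applied to $f$ and to a constant function. Hence $\sigma(f)^2=v\bar\rho$. We saw in Section \ref{sec.compare} that $v>0$ for some compactly supported Lipschitz function.

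Let $v'>v$, and let $m$ be a probability measure with $D(m)>0$ small. In \eqref{eq.key}, take $t=\pm\sqrt{2D(m)/(v'\rho(m))}$. Since $\mathsf P(t)\le v't^2/2$ for small $t$, we obtain
\[
|m(f)|\le\sqrt{2v'\rho(m)D(m)}.
\]
This proves the upper bound in \eqref{eq.sharp}.

For the lower bound we may assume that $v>0$. Let $0<v'<v$, and let $t>0$ be so small that $\mathsf P(t)>v't^2/2$. Apply Lemma \ref{lem.realize} with $\bp$ proportional to $e^{-|w|+t\Phi(w)}$ on a finite subset of $S_n$ carrying at least half of the total weight. For $n$ large, \eqref{eq.gibbs} gives
\[
t\,m(f)\ge D(m)+v't^2\rho(m)/2\ge t\sqrt{2v'\rho(m)D(m)}.
\]
Normalize $m$. Then $D(m)\le t$. Also $m(f)>0$, so $D(m)>0$ by \eqref{eq.ekp}. Letting $t\to0$ and then $v'\to v$ completes the proof.
\qed

\section{Relatively Anosov groups}\label{sec.rel}

Let $\Ga$ be Anosov relative to $\mathcal P$. By a theorem of Canary--Zhang--Zimmer \cite[Lemma 8.2 and Corollary 7.2]{CZZ2}, we have $\delta(P)<1$ for every $P\in\mathcal P$. In view of Section \ref{sec.inf}, the following proposition completes the proofs of Theorems \ref{thm.A} and \ref{thm.C}.

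\begin{proposition}
We have $\delta_\infty=\max_{P\in\mathcal P}\delta(P)$.
\end{proposition}

\begin{proof}
Let $X$ be the Groves--Manning cusp space \cite{GM}, obtained by attaching a combinatorial horoball to each peripheral coset in a Cayley graph of $\Ga$. It is a proper geodesic Gromov hyperbolic space, and we identify $\partial X$ with $\La$. The attracting point of a sequence in $\Ga$ is its limit in $X\cup\partial X$.

For $z=(\xi,\eta)$, let $c_z$ be a geodesic from $\eta$ to $\xi$. The visits of $z$ to a compact set $Q$ lie within bounded distance of $c_z$. Two visits are boundedly close in $X$ if and only if their times are boundedly close. By \eqref{eq.dich}, two visits that are sufficiently far apart occur in the same order in time as along $c_z$.

Let $Q$ be a compact set with non-empty interior containing the endpoint pairs of all geodesics through $e$. Then every element of $\Ga$ lying on $c_z$ is a visit of $z$ to $Q$. Let $\ga\in\Ga_Q$, and let $z$ be as in the definition of $\Ga_Q$. Consider the part of $c_z$ between the projections of $e$ and $\ga$, shortened by a bounded amount at both ends. It contains no element of $\Ga$. Unless $\ga$ belongs to a fixed finite set, it therefore lies in a single horoball, attached to a coset $gP$. Its endpoints are boundedly close to $e$ and $\ga$. They thus have bounded depth and are boundedly close to $gP$. So $\ga\in FPF$ for a fixed finite set $F$, and $\delta_\infty\le\max_P\delta(P)$.

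Conversely, let $P\in\mathcal P$ have fixed point $\xi_P$, and choose $\xi_0\ne\xi_P$. For $p\in P$ put $z_p=(p\xi_0,\xi_0)$. As $p\to\infty$,
\[
z_p\to(\xi_P,\xi_0),\qquad p^{-1}z_p\to(\xi_0,\xi_P),\qquad t_p(z_p)\to\infty .
\]
So for every sufficiently large compact $Q$, and all but finitely many $p$, both $e$ and $p$ are visits of $z_p$ to $Q$. Any visit at an intermediate time is boundedly close to a geodesic $[e,p]$.

By \cite[Lemmas 3.10 and 3.26]{GM}, this geodesic stays boundedly close to a path that goes straight into the horoball of $P$, takes at most three horizontal steps, and comes straight back. An element of $\Ga$ near such a path is boundedly close to $e$ or to $p$. Hence $p\in F\Ga_QF$ for a finite set $F$ depending on $Q$, and $\delta(P)\le\delta(\Ga_Q)$. By the last assertion of Lemma \ref{lem.avoid}, large compact sets suffice to compute $\delta_\infty$. Thus $\delta(P)\le\delta_\infty$.
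\end{proof}

\end{document}
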